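\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_+}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Stability of Regime-Switching Diffusions with Countably Many Regimes: The Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an equilibrium of a diffusion whose coefficients switch among countably many regimes at rates that depend on the continuous state. Nguyen and Yin proved asymptotic stability in probability when the coefficients $c_i$ of a Lyapunov inequality have a strictly negative average under the switching chain frozen at the equilibrium. We extend their theorem to the case of zero average. Stability is then decided by comparing a residual drift with an explicit threshold, which tends to zero at the equilibrium and is determined by the excursions of the frozen chain. The threshold is sharp, and it requires neither a moment beyond positive recurrence nor any regularity of the tail of the return time. We also identify the exponent of the pathwise convergence rate. Under additional regularity, systems on the threshold are classified by a necessary and sufficient integral test. Examples with light and heavy tails are worked out.
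\end{abstract}

\section{Introduction}\label{sec:int}
Many models of networks, queues and populations couple a continuous state with a discrete environment. A regime-switching diffusion $(X(t),\alpha(t))$ is a model of this kind. While $\alpha(t)=i$, the state $X(t)$ follows a diffusion with generator $\LL_i$, and $\alpha(t)$ jumps according to a rate matrix $Q(X(t))$. If the environment is a queue length or a population size, there are infinitely many regimes. A basic question is whether an equilibrium, say $x=0$, attracts nearby trajectories, and how quickly.

For finitely many regimes, averaging criteria are given in \cite{KZY,YZ}. Shao and Xi \cite{SX} handled countably many regimes by a finite partition. Nguyen and Yin \cite[Theorem 3.2]{NY} proved the following. Suppose that near the origin
\begin{equation}\label{lyap}
\LL_iV\le c_i\,g(V)
\end{equation}
for a bounded sequence $(c_i)$ with $\limsup_{i\to\infty}c_i<0$, and that $|\nabla V\sigma|/g(V)$ is bounded, where $\sigma$ is the diffusion coefficient. Suppose also that $Q(0)$ is ergodic with invariant law $\nu$. If $\sum_ic_i\nu_i<0$, then the origin is asymptotically stable in probability, uniformly in the initial regime. Moreover, with high probability $V(X(t))$ decays at least like $G^{-1}(-\lambda t)$ for some $\lambda>0$, where $G'=1/g$. Later criteria cover piecewise constant rates \cite{SWW} and general Markov processes near an invariant set \cite{Be,FS,NN}. They too need an average of strict sign. For population models with zero growth rate, Nguyen and Strickler \cite{NS} proved extinction in time average, which does not imply stability in probability.

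What happens when $\sum_ic_i\nu_i=0$? We show that the theorem of \cite{NY} extends to this case, and we locate the point at which stability is lost. Put $R=-G(V)$, so that $R(x)\to\infty$ as $x\to0$. Let $\gamma$ solve the Poisson equation $Q(0)\gamma=c$, and let $\rho$ be the drift of $R(X(t))+\gamma_{\alpha(t)}$. Let $\Pi$ be the intensity, per unit time, of the integrals of $-c$ over the excursions of the frozen chain from a fixed regime. The threshold is
\[
K(r)=\int\big(|y|-r\ln(1+|y|/r)\big)\,\Pi(dy).
\]
Let $v$ be the squared volatility of $R(X(t))$. Roughly stated, our results are as follows.
\begin{itemize}
\item The origin is stable if the $\nu$-average of $\rho-v/(2R)$ exceeds $(1+\eps)K(R)$, and unstable if it stays below $(1-\eps)K(R)$. In the stable case we obtain the exponent of the pathwise rate (Theorem \ref{thm:main}).
\item Between these bounds, and under regularity conditions, stability is equivalent to the convergence of an explicit integral (Theorem \ref{thm:test}).
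\end{itemize}
These results assume that $Q(x)-Q(0)$ is dominated in a suitable sense. Example \ref{ex3} shows that the first one is false without this assumption. To cover the whole range of the average, we also give a short proof of the theorem of \cite{NY} that does not use ergodicity and makes $\lambda$ explicit (Theorem \ref{thm:neg}). That part is close to \cite{NN}; the main contribution is the critical case.

The comparison of a vanishing drift with the fluctuations goes back to Lamperti \cite{La}; for refined tests see \cite{DKW}. Georgiou and Wade \cite{GW} and Lo and Wade \cite{LW} solved Lamperti's problem for walks with finitely many internal states and more than two moments. The shift by $\gamma$ is used in \cite{LW}, and for finitely many regimes and drifts of order $1/R$ our threshold is the continuous-time form of theirs. Georgiou, Menshikov, Petritis and Wade \cite{GMPW} treated chains on the half-line with power tails of index in $(1,2)$. Walks modulated by an autonomous chain on a countable set appear in \cite{HMMW}. Our setting differs in that the internal state is unbounded, its rates depend on the position, and heavy tails of arbitrary shape arise from its return times. We use the perturbed test function method \cite{Ku}. The usual Taylor expansion in $\gamma$ is not available, so we average the test function over the remainder of the current excursion.

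Section \ref{sec:for} sets up the model. Section \ref{sec:sta} contains the criteria and their proofs. Section \ref{sec:sca} applies them to scalar systems, Section \ref{sec:exa} gives examples, and Section \ref{sec:rem} describes what remains open. The technical lemmas are proved in the appendix.

\section{Formulation and Auxiliary Results}\label{sec:for}
Let $\N=\{1,2,\dots\}$ and let $W$ be a Brownian motion in $\R^d$. The process $(X(t),\alpha(t))\in\R^n\times\N$ satisfies
\begin{equation}\label{sde}
dX(t)=b(X(t),\alpha(t))\,dt+\sigma(X(t),\alpha(t))\,dW(t),
\end{equation}
and $\alpha(t)$ jumps from $i$ to $j\neq i$ at rate $q_{ij}(X(t))$. We write $q_i(x)=-q_{ii}(x)=\sum_{j\ne i}q_{ij}(x)$ and $Q(x)=(q_{ij}(x))$. When the argument is omitted, $Q$, $q_{ij}$ and $q_i$ are evaluated at $0$. The generator is $\LL=\LL_i+Q(x)$, where $\LL_i$ is the generator of \eqref{sde} in regime $i$. The next two assumptions are those of \cite{NY} and are in force throughout.

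\begin{asp}\label{asp:basic}
For each $i$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz, have linear growth and vanish at $0$. All entries of $Q(x)$ are continuous. Either $\sup_iq_i(x)$ is bounded, or it is locally bounded and the linear growth is uniform in $i$.
\end{asp}
There is then a unique solution, it is a strong Markov process, and $\alpha$ has finitely many jumps in bounded time \cite{DY}. A solution started at $x\ne0$ never reaches $0$ \cite[Lemma 3.3]{NY}. We only consider such solutions.

\begin{asp}\label{asp:V}
$D$ is an open ball centered at $0$. The function $V:\overline D\to\R_+$ is continuous, vanishes only at $0$, and is $C^2$ on $D\setminus\{0\}$. The function $g:\R_+\to\R_+$ is increasing, $C^1$, and vanishes only at $0$. There is a constant $M_g$ with $|\nabla V(x)\sigma(x,i)|\le M_g\,g(V(x))$ on $(D\setminus\{0\})\times\N$.
\end{asp}

\begin{defn}
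The trivial solution is \emph{asymptotically stable in probability} if, for every $h>0$,
\[
\lim_{x\to0}\inf_{i\in\N}\PP_{x,i}\Big\{\sup_{t\ge0}|X(t)|<h,\ \lim_{t\to\infty}X(t)=0\Big\}=1.
\]
It is \emph{strongly unstable} if there is $h>0$ such that $\PP_{x,i}\{\sup_t|X(t)|\ge h\}=1$ for all $x\ne0$ and all $i$.
\end{defn}

Let $G$ be an antiderivative of $1/g$ on $(0,\infty)$, and put $R(x)=-G(V(x))$. Since $g(y)=O(y)$ as $y\to0$, we have $R(x)\to\infty$ exactly when $x\to0$. Define
\begin{equation}\label{av}
v(x,i)=|\nabla R(x)\sigma(x,i)|^2\le M_g^2,\qquad
a(x,i)=\LL_iR(x)=-\frac{\LL_iV(x)}{g(V(x))}+\frac12g'(V(x))\,v(x,i).
\end{equation}
In particular, \eqref{lyap} implies $a(x,i)\ge-c_i$. A function $\Psi(r,i)$ is identified with $\Psi(R(x),i)$, so that
\[
\LL\Psi=a\,\partial_r\Psi+\tfrac12v\,\partial_r^2\Psi+Q(x)\Psi .
\]
For large $r$, let $D_r=\{x\in D\setminus\{0\}:R(x)>r\}$, and let $\tau_r$ be the exit time of $X$ from $D_r$. The sets $D_r\cup\{0\}$ form a neighborhood base at $0$. We abbreviate $R(X(t))$ to $R(t)$. The letter $C$ denotes finite constants that do not depend on $x$, $r$ or $i$.

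Suppose that $\Psi\ge0$ is $C^2$ in $r$ and that $\sum_{j\ne i}q_{ij}(x)\Psi(R(x),j)$ is locally bounded for each $i$. If $\LL\Psi\le-\phi\le0$ on $D_{r_0}\times\N$, then It\^o's formula, localization and Fatou's lemma show that
\begin{equation}\label{super}
\Psi\big(R(t\wedge\tau_{r_0}),\alpha(t\wedge\tau_{r_0})\big)+\int_0^{t\wedge\tau_{r_0}}\phi(X(s),\alpha(s))\,ds
\end{equation}
is a nonnegative supermartingale. In particular, it is a.s.\ bounded in $t$.

\begin{lm}\label{lm:conv}
Suppose that $\lim_{x\to0}\sup_i\PP_{x,i}\{\tau_r<\infty\}=0$ for every $r\ge r_0$, and that $\sup_tR(t)=\infty$ a.s.\ on $\{\tau_{r_0}=\infty\}$. Then the trivial solution is asymptotically stable in probability.
\end{lm}
\begin{proof}
Apply the strong Markov property at the first time $R(t)\ge m$. The probability of $\{\tau_{r_0}=\infty,\ \liminf_tR(t)<r\}$ is at most $\sup_{R(y)\ge m}\sup_j\PP_{y,j}\{\tau_r<\infty\}$, which tends to $0$ as $m\to\infty$. Hence $X(t)\to0$ a.s.\ on $\{\tau_{r_0}=\infty\}$.
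\end{proof}

\section{Conditions for Stability and Instability}\label{sec:sta}
We begin with a negative average. An ergodic chain has exactly one invariant probability measure, so the following statement contains \cite[Theorem 3.2]{NY}.

\begin{thm}\label{thm:neg}
Let \eqref{lyap} hold on $D\setminus\{0\}$ with $(c_i)$ bounded. Suppose that
\[
\lambda^*:=-\max\Big\{\limsup_{i\to\infty}c_i,\ \sup_\nu\sum_ic_i\nu_i\Big\}>0,
\]
where $\nu$ ranges over the invariant probability measures of $Q$ and $\sup\emptyset=-\infty$. Then the trivial solution is asymptotically stable in probability. Almost surely on $\{X(t)\to0\}$, for each $\lambda\in(0,\lambda^*)$ we have $V(X(t))\le G^{-1}(-\lambda t)$ for all large $t$.
\end{thm}
\begin{proof}
Let $\mathcal Z$ be the cone of finitely supported vectors $\zeta\le0$. On the compact space $\N\cup\{\infty\}$, put $c_\infty=\limsup_ic_i$ and $(Q\zeta)_\infty=0$. Since $Q\zeta\le0$ off the support of $\zeta$, the bounded function $c+Q\zeta$ is upper semicontinuous. Fan's minimax theorem \cite{Fan} applies to a biaffine function that is upper semicontinuous in a variable ranging over a compact convex set. It gives
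\[
\inf_{\zeta\in\mathcal Z}\max_m\,m(c+Q\zeta)=\max_m\inf_{\zeta\in\mathcal Z}m(c+Q\zeta),
\]
where $m$ ranges over the probability measures on $\N\cup\{\infty\}$. The inner infimum on the right is $-\infty$ unless $\sum_{i\in\N}m_iq_{ij}\le0$ for all $j$. These numbers sum to zero over $j$, because the rates are bounded. In that case they all vanish, and $m$ restricted to $\N$ is invariant. Thus the right side is at most $-\lambda^*$.

Given $\lambda\in(0,\lambda^*)$, choose $\zeta\in\mathcal Z$ with $\sup_i(c+Q\zeta)_i<-\lambda$. For all $i$ outside a finite set, $c_i\le-\lambda$ and $(Q(x)\zeta)_i\le0$ for every $x$. On that finite set we use the continuity of $Q(x)$. It follows that $Z=R-\zeta_\alpha$ satisfies $\LL Z\ge\lambda$ on $D_{r_0}\times\N$ for some $r_0$.

The jumps, jump rates and volatility of $Z$ are bounded. Hence $\LL e^{-\theta Z}\le(-\theta\lambda+C\theta^2)e^{-\theta Z}\le0$ for small $\theta>0$, and $\PP_{x,i}\{\tau_r<\infty\}\le Ce^{-\theta(R(x)-r)}$ for $r\ge r_0$. The martingale part of $Z$ has predictable quadratic variation $O(t)$, so it is $o(t)$ a.s. Therefore $\liminf_tR(t)/t\ge\lambda$ on $\{\tau_{r_0}=\infty\}$. The Markov property at integer times extends this to $\{X(t)\to0\}$. As $\lambda<\lambda^*$ is arbitrary, both assertions follow.
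\end{proof}

We turn to the critical case. Let $\hat\alpha$ be the Markov chain with generator $Q$, with law $\PP_i$ when started at $i$. Put $T=\inf\{t\ge0:\hat\alpha(t)=1\}$.

\begin{asp}\label{asp:crit}
$Q$ is irreducible and positive recurrent, with invariant law $\nu$. The sequence $(c_i)$ is bounded and not identically zero, and $\sum_ic_i\nu_i=0$. For some $\kappa>0$, the set $F=\{1\}\cup\{i:c_i>-2\kappa\}$ satisfies $\sup_{i\in F}\E_iT<\infty$.
\end{asp}
The last condition holds if $\limsup_ic_i<0$, since $F$ can then be taken finite. It also holds if $\hat\alpha$ is strongly ergodic, since then $\sup_i\E_iT<\infty$. It therefore covers the settings of both Theorems 3.2 and 3.3 of \cite{NY}. Define
\[
\xi=-\int_0^Tc_{\hat\alpha(t)}\,dt,\qquad\gamma_i=\E_i\xi,\qquad
\Pi=\nu_1\sum_{j\ne1}q_{1j}\,\PP_j\{\xi\in\cdot\},\qquad\overline\Pi(z)=\Pi\{|y|>z\},
\]
and
\begin{equation}\label{K}
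K(r,\beta)=\int_0^\infty\big[1-(1+z/r)^{-\beta}\big]\,\overline\Pi(z)\,dz,\qquad
K(r)=K(r,1)=\int_0^\infty\frac{z}{r+z}\,\overline\Pi(z)\,dz .
\end{equation}
These integrals are finite by positive recurrence. A \emph{gauge} is a positive nonincreasing $C^2$ function $\mu$ on $[1,\infty)$ with
\[
\lim_{r\to\infty}\mu(r)=0,\qquad r|\mu'(r)|+r^2|\mu''(r)|+K(r)\le C\mu(r).
\]
Let $\omega_{ij}-1$ be the $L^1$-Wasserstein distance between the laws of $\xi$ under $\PP_i$ and $\PP_j$. Then $|\gamma_j-\gamma_i|\le\omega_{ij}\le1+\|c\|_\infty(\E_iT+\E_jT)$.

\begin{asp}\label{asp:pert}
There are a gauge $\mu$ and numbers $p_{ij}\ge0$ such that, for all small $x\neq0$ and all $i\neq j$,
\begin{gather}
a(x,i)\ge-c_i-C\mu(R(x)),\label{lower}\\
|q_{ij}(x)-q_{ij}|\le p_{ij}\,\mu(R(x)),\qquad\sup_i\sum_{j\ne i}p_{ij}\omega_{ij}<\infty.\label{dom}
\end{gather}
\end{asp}
By \eqref{av}, condition \eqref{lower} is weaker than \eqref{lyap}. For the converse statements we also need
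\begin{equation}\label{upper}
a(x,i)\le-c_i+C\mu(R(x)).
\end{equation}
The \emph{residual drift} is
\[
\rho(x,i)=a(x,i)+c_i+\sum_{j\ne i}\big(q_{ij}(x)-q_{ij}\big)(\gamma_j-\gamma_i).
\]
For a positive function $\beta$, and with $R=R(x)$, set
\begin{equation}\label{Delta}
\Delta_\beta(x,i)=\rho(x,i)-\beta(R)\frac{v(x,i)}{2R}-K(R,\beta(R)),\qquad
\Delta=\Delta_1=\rho-\frac v{2R}-K(R).
\end{equation}
For a bounded function $e(x,i)$, its upper and lower averages at level $r$ are
\[
e^*(r)=\sum_i\nu_i\sup\{e(x,i):|R(x)-r|\le\sqrt r\},\qquad e_*=-(-e)^*.
\]

Assumptions \ref{asp:crit} and \ref{asp:pert} hold in the rest of this section. We need three lemmas, which are proved in the appendix. We write $\nu(e)=\sum_i\nu_ie_i$ and $\xi^-=\max(-\xi,0)$.

\begin{lm}\label{lm:chain}
\begin{itemize}
\item[(a)] $\sup_i\E_ie^{\theta\xi^-}<\infty$ for some $\theta>0$, and $Q\gamma=c$. The vector $\bar\gamma_i=\gamma_i+1+2\sup_j\E_j\xi^-$ is bounded on $F$ and satisfies $\bar\gamma_i\ge1+\E_i|\xi|$.
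\item[(b)] $K$ is a gauge, and $rK(r)$ is positive and nondecreasing.
\item[(c)] $\sum_{j\ne1}q_{1j}\E_j[T\min(1,T/r)]\le CK(r)$ for $r\ge1$.
\item[(d)] Let $N>0$ and $A=N/\kappa$. For every vector $e$ with $\|e\|_\infty\le N$ and every $\lambda\in(0,1]$, there is a vector $\zeta$ with $0\le\zeta\le C/\lambda$ and
\[
e+Q(A\gamma+\zeta)\le\nu(e)+CK(1/\lambda).
\]
The constant $C$ does not depend on $e$ or $\lambda$.
\end{itemize}
\end{lm}
By (a), $\rho=\LL(R+\gamma)$. By (b), $1/r\le C\mu(r)$.

Call $\beta\in C^1[1,\infty)$ \emph{admissible} if $\frac12\le\beta\le2$ and $r\beta'(r)$ is bounded. For such $\beta$, put
\[
u(r)=\exp\Big(-\int_1^r\beta(t)\frac{dt}t\Big),\qquad
K_u(r)=\int_0^\infty\Big(1-\frac{u(r+z)}{u(r)}\Big)\overline\Pi(z)\,dz,\qquad w=u\mu .
\]
Extend $u$ to a nonincreasing $C^2$ function on $\R$ that is constant on $(-\infty,0]$. Let $f(r)=\int_r^\infty u$ if $\int_1^\infty u<\infty$, and $f(r)=\int_0^ru$ otherwise. Our basic test function is
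\[
U(r,i)=\E_if(r+\xi).
\]
To avoid assuming \eqref{upper}, fix $L>0$ and truncate the drift:
\begin{gather*}
\tilde a=\min\{a,\,-c_i+L\mu(R)\},\qquad\A=\tilde a\,\partial_r+\tfrac12v\,\partial_r^2+Q(x),\\
\Theta=\rho+\tilde a-a-\beta(R)\frac v{2R}-K_u(R).
\end{gather*}
Under \eqref{upper} we always take $L$ so large that $\tilde a=a$. The errors are measured by
\begin{gather*}
\lambda(r)=\big(\mu(r)+r^{-1/2}\big)^{1/2},\qquad
\eta_i(r)=r^{-1}+\E_i\big[|\xi|\min(1,|\xi|/r)\big],\\
\CE_i=\min(1,\eta_i)+\sum_{j\ne i}p_{ij}\min(\omega_{ij},\eta_i+\eta_j),\qquad\CE=\sum_i\nu_i\CE_i .
\end{gather*}
The functions $\CE_i$ are nonincreasing and uniformly bounded. By dominated convergence, $\CE(r)\to0$.

\begin{lm}\label{lm:U}
Uniformly in $i$, with $r=R(x)$ large, $U(r,i)=f(r)+O(u(r)\bar\gamma_i)$ and
\[
\A U(x,i)=f'(r)\Big[\Theta(x,i)+\big(1-\nu_1^{-1}\1_{\{i=1\}}\big)K_u(r)+O\big(\mu(r)\CE_i(r)\big)\Big].
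\]
Moreover, $K_u(r)+r|K_u'(r)|\le CK(r)$.
\end{lm}

\begin{lm}\label{lm:Y}
Let $\eps(r)=\eps_0r^{-\delta}$ with $\eps_0>0$ and $\delta\ge0$, and suppose that $K(1/\lambda(r))=o(\eps(r))$. Let $e(x,i)$ be bounded, with $e^*(r)\le-\eps(r)$ for large $r$. Then there are $A>0$ and a function $Y(r,i)=w(r)[A\bar\gamma_i+\zeta(r,i)]$, of class $C^2$ in $r$, such that for large $r=R(x)$ and all $i$,
\[
0\le\zeta\le C/\lambda,\qquad|\partial_r(w\zeta)|\le Cw\lambda,\qquad we+\A Y\le-\tfrac12\eps w .
\]
\end{lm}

Both theorems below are deduced from the next proposition.

\begin{prop}\label{prop:key}
Let $\beta$ be admissible. Let $\eps(r)=\eps_0r^{-\delta}$, with $\eps_0>0$ and $\delta\ge0$, satisfy $\CE(r/2)+K(1/\lambda(r))=o(\eps(r))$.
\begin{itemize}
\item[(a)] If $\int_1^\infty u<\infty$ and $(\Theta/\mu)_*(r)\ge\eps(r)$ for large $r$, then the trivial solution is asymptotically stable in probability. For some $r_0$ we have $\int_0^{\tau_{r_0}}(\eps w)(R(t))\,dt<\infty$ a.s., and
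\begin{equation}\label{escape}
\sup_i\PP_{x,i}\{\tau_r<\infty\}\le C\,\frac{f(R(x))}{f(r)}\qquad(r\ge r_0,\ x\in D_r).
\end{equation}
\item[(b)] If \eqref{upper} holds, $\int_1^\infty u=\infty$ and $(\Theta/\mu)^*(r)\le-\eps(r)$ for large $r$, then the trivial solution is strongly unstable.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: The Lyapunov function.}
By Lemma \ref{lm:U}, the function $e=\A U/w$ is bounded. The vector $1-\nu_1^{-1}\1_{\{i=1\}}$ has $\nu$-mean zero, and $K_u/\mu$ oscillates by $O(r^{-1/2})$ on $[r-\sqrt r,r+\sqrt r]$. We have $f'=-u$ in case (a) and $f'=u$ in case (b). In both cases, for large $r$,
\[
e^*(r)\le-\eps(r)+Cr^{-1/2}+C\CE(r/2)\le-\tfrac12\eps(r),
\]
because $r^{-1/2}\le\lambda\le CK(1/\lambda)$. Lemma \ref{lm:Y} provides $Y\ge0$ such that $\Psi=U+Y$ satisfies
\begin{equation}\label{Psi}
\A\Psi\le-\tfrac14\eps w\quad\text{on }D_{r_0}\times\N .
\end{equation}
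We enlarge $r_0$ below when necessary. Locally in $r$ we have $|\Psi(r,j)|\le C\bar\gamma_j$. By \eqref{dom}, $\sum_{j\ne i}q_{ij}(x)\bar\gamma_j$ is bounded near $0$ for each $i$. So the integrability required for \eqref{super} holds.

{\bf Step 2: Instability.}
In case (b), $\A=\LL$. Since $f$ is increasing and Lipschitz, Lemma \ref{lm:chain}(a) gives $\Psi(r,i)\ge f(r)-C$, which tends to $\infty$. By \eqref{super}, almost surely $R(t)$ is bounded on $[0,\tau_{r_0})$ and $\int_0^{\tau_{r_0}}(\eps w)(R(t))\,dt<\infty$. Hence $\tau_{r_0}<\infty$ a.s.

{\bf Step 3: Stability.}
In case (a), we first check that $\partial_r\Psi\le0$ for large $r$. Since $-rw'\ge w/2$,
\[
\partial_r\Psi\le-\E_iu(r+\xi)-\frac{A\bar\gamma_i}{2r}\,w+Cw\lambda .
\]
If $\bar\gamma_i\ge r$, the second term dominates the third. If $\bar\gamma_i<r$, Markov's inequality gives $\PP_i\{\xi\le2r\}\ge\frac12$. Then $\E_iu(r+\xi)\ge u(3r)/2\ge u(r)/18$, and the first term dominates the third. As $a\ge\tilde a$, we conclude that $\LL\Psi\le\A\Psi\le-\frac14\eps w$. The asserted integrability follows from \eqref{super}. It forces $\sup_tR(t)=\infty$ a.s.\ on $\{\tau_{r_0}=\infty\}$. By Lemma \ref{lm:conv}, it remains to prove \eqref{escape}.

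From $\beta\le2$ we get $f(2r)\ge f(r)/2$ and $f(r)\ge ru(r)\ge1/r$. For $i\in F$ we have $\Psi(r,i)=f(r)+O(u(r))$. Hence
\begin{equation}\label{onF}
\tfrac12f(r)\le\Psi(r,i)\le2f(r)\qquad(i\in F,\ r\ge r_0).
\end{equation}
For $i\notin F$ we have $a\ge\kappa$ on $D_{r_0}$. With $\theta=\kappa/(1+M_g^2)$, this gives $\LL_ie^{-\theta R}\le0$.

Fix $r\ge r_0$, and put $\Phi(x,i)=f(r)e^{-\theta(R(x)-r)}\1_{\{i\notin F\}}$. For $i\notin F$, $\LL\Phi\le0$. For $i\in F$ and $R(x)>2r$, we have $\LL\Phi\le Ce^{-\theta R/2}\le\frac14\eps w$, since $\eps w$ is bounded below by a power of $R$. Therefore $\Psi+\Phi$ is a supermartingale up to the time
\[
S=\inf\{t:R(t)\le r,\ \text{ or }\ \alpha(t)\in F\text{ and }R(t)\le2r\}\le\tau_r .
\]
On $\{S<\infty\}$ its value at $S$ is at least $f(r)/4$. Together with \eqref{onF}, this yields
\[
\PP_{x,i}\{\tau_r<\infty\}\le8f(R(x))/f(r)\qquad(i\in F,\ R(x)>2r).
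\]
Now let $i\notin F$ and $R(x)>4r$. The probability that $R(t)$ falls to $R(x)/2$ before $\alpha$ enters $F$ is at most $e^{-\theta R(x)/2}\le Cf(R(x))/f(r)$. The strong Markov property at the entrance time of $F$ then gives \eqref{escape}. For $R(x)\le4r$, \eqref{escape} is trivial.
\end{proof}

We can now state the main result. Define
\[
\Lambda_-=\sum_i\nu_i\liminf_{x\to0}\frac{\Delta(x,i)}{\mu(R(x))},\qquad
\Lambda_+=\sum_i\nu_i\limsup_{x\to0}\frac{\Delta(x,i)}{\mu(R(x))}.
\]
The ratios are bounded below, so these sums are well defined in $(-\infty,\infty]$.

\begin{thm}\label{thm:main}
Let Assumptions \ref{asp:crit} and \ref{asp:pert} hold.
\begin{itemize}
\item[(a)] If $\Lambda_->0$, the trivial solution is asymptotically stable in probability.
\item[(b)] If \eqref{upper} holds and $\Lambda_+<0$, the trivial solution is strongly unstable.
\item[(c)] Suppose that $\Lambda_->0$ and $\mu(r)=r^{-\ell+o(1)}$. Then, almost surely on $\{X(t)\to0\}$,
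\begin{equation}\label{rate}
V(X(t))\le G^{-1}\big(-t^{1/(1+\ell)+o(1)}\big)\qquad(t\to\infty).
\end{equation}
If \eqref{upper} also holds, then \eqref{rate} is an equality.
\end{itemize}
\end{thm}

\begin{rem}
If $\Sigma^2:=\int y^2\,\Pi(dy)$ is finite, then $K(r)\sim\Sigma^2/(2r)$, which is Lamperti's threshold. If $\overline\Pi(z)\sim Bz^{-s}$ with $1<s<2$, then $K(r)\sim B\pi r^{1-s}/|\sin\pi s|$, which is the constant of \cite{GMPW}. The theorem also applies to irregular tails, and to tails such as $1/(z\ln^2z)$, for which $K(r)\sim1/\ln r$.
\end{rem}

\begin{proof}
{\bf Step 1: The threshold.}
Take $\beta\equiv1\pm p$ with $0<p\le\frac12$, so that $K_u=K(\cdot,1\pm p)$. For $0<y\le1$, Bernoulli's inequality gives $|y^{1\pm p}-y|\le p(1-y)$. Hence $|K_u-K|\le pK$.

For (a), use $\beta\equiv1+p$, for which $u$ is integrable. With $C$ independent of $L$ and $p$,
\[
\Theta/\mu\ge\min\{\Delta/\mu,\ L-C\}-Cp .
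\]
By monotone convergence in $L$ and Fatou's lemma, $\liminf_r(\Theta/\mu)_*(r)>0$ for all large $L$ and small $p$. Proposition \ref{prop:key}(a) applies with a constant $\eps$.

For (b), use $\beta\equiv1-p$, for which $u$ is not integrable. Now $\Theta/\mu\le\Delta/\mu+Cp$, and both sides are bounded. So $\limsup_r(\Theta/\mu)^*(r)<0$ for small $p$, and Proposition \ref{prop:key}(b) applies.

{\bf Step 2: The pathwise rate.}
Keep $\beta\equiv1+p$ with $p$ small. Then $f(r)=r^{-p}/p$ and $w(r)=r^{-1-p}\mu(r)$. By the Markov property at integer times, it suffices to argue on $\{\tau_{r_0}=\infty\}$. Let $S_m$ be the first time that $R(t)\ge2^m$. Since $w$ decreases,
\[
S_m\,w(2^m)\le\int_0^\infty w(R(t))\,dt<\infty .
\]
Thus $S_m\le2^{m(1+\ell+2p)}$ for large $m$. By \eqref{escape}, the probability that $S_m<\tau_{r_0}$ and $R$ later falls to $2^{m(1-p)}$ is at most $C2^{-mp^2}$. By the Borel--Cantelli lemma, $R(t)\ge2^{m(1-p)}$ on $[S_m,S_{m+1})$ for all large $m$. Hence
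\[
\liminf_{t\to\infty}\frac{\ln R(t)}{\ln t}\ge\frac{1-p}{1+\ell+2p}.
\]
Letting $p\downarrow0$ proves \eqref{rate}.

Under \eqref{upper}, the process $Z=R+\bar\gamma_\alpha\ge R$ satisfies $\LL Z=\rho\le C\mu(R)$. With this $C$, put $N(t)=1+C\int_0^t\mu(R(s))\,ds$. For any $p>0$, the process $ZN^{-1-p}+p^{-1}N^{-p}$, stopped at $\tau_{r_0}$, is a nonnegative local supermartingale. Therefore $R(t)=O(N(t)^{1+p})$ a.s. By \eqref{rate}, $\mu(R(s))\le s^{-\ell/(1+\ell)+o(1)}$, and so $N(t)\le t^{1/(1+\ell)+o(1)}$. Letting $p\downarrow0$ gives the reverse inequality.
\end{proof}

Theorem \ref{thm:main} is silent for systems that lie on the threshold, that is, when $\mu=K$ and $\Lambda_-=\Lambda_+=0$. To classify them, we measure the residual drift by a variable index $\beta(r)\to1$. We impose the conditions
\begin{equation}\label{reg}
\mu=K,\qquad p_{ij}\le Cq_{ij}\quad(i\ne j),\qquad\liminf_{r\to\infty}\frac{-rK'(r)}{K(r)}>0 .
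\end{equation}
The last one holds if $\Sigma^2<\infty$, and also if $\overline\Pi$ is regularly varying with index in $(-2,-1)$. The next lemma is proved in the appendix.

\begin{lm}\label{lm:poly}
Under \eqref{reg}, $\CE(r/2)+K(1/\lambda(r))=O(r^{-\delta_1})$ for some $\delta_1>0$.
\end{lm}

\begin{thm}\label{thm:test}
Let Assumptions \ref{asp:crit} and \ref{asp:pert}, \eqref{upper} and \eqref{reg} hold. Let $\beta$ be admissible, with $\beta(r)\to1$ and $\int_1^\infty|\beta'|<\infty$. Suppose that, for some $\delta_0>0$,
\begin{equation}\label{balance}
|(\Delta_\beta/K)^*(r)|+|(\Delta_\beta/K)_*(r)|=O(r^{-\delta_0}).
\end{equation}
Then the trivial solution is asymptotically stable in probability if and only if
\begin{equation}\label{test}
\int_1^\infty\exp\Big(-\int_1^r\beta(t)\frac{dt}t\Big)dr<\infty .
\end{equation}
If the integral diverges, the trivial solution is strongly unstable.
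\end{thm}

\begin{proof}
Fix $0<\delta<\min\{\frac14,\delta_0,\delta_1\}$, and define
\[
\psi(r)=r^{-\delta}+\int_1^\infty\frac{|\beta'(t)|\,dt}{(r/t)^\delta+(t/r)^\delta}.
\]
Then $\psi\to0$, $r|\psi'|\le\delta\psi$ and $\int_1^\infty\psi(r)\,dr/r<\infty$. Write $s=1+z/r$. We have $\int_r^{rs}|\beta'|\le2s^\delta\psi(r)$. Since $\beta\ge\frac12$,
\[
\Big|\frac{u(rs)}{u(r)}-s^{-\beta(r)}\Big|\le s^{-1/2}\cdot2s^\delta\psi(r)\ln s\le C\psi(r)(1-s^{-1}).
\]
Integrating against $\overline\Pi(z)\,dz$ gives
\begin{equation}\label{freeze}
|K_u(r)-K(r,\beta(r))|\le C\psi(r)K(r).
\end{equation}

Let $\beta_\pm=\beta\pm B\psi$ for a constant $B>0$, modified on a bounded interval so as to be admissible. The corresponding functions $u_\pm$ are comparable to $u$, so they are integrable exactly when \eqref{test} holds. For large $r$ and $t\ge1$ we have $\psi(rt)\ge\psi(r)/t$ and $\beta_\pm(rt)\le2$. The inequality $e^{-I}-e^{-I'}\ge e^{-I'}(I'-I)$ then shows that
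\[
\frac{u(rs)}{u(r)}-\frac{u_+(rs)}{u_+(r)}\qquad\text{and}\qquad\frac{u_-(rs)}{u_-(r)}-\frac{u(rs)}{u(r)}
\]
are both at least $B\psi(r)s^{-2}(1-s^{-1})$. By \eqref{K}, $-rK'(r)=\int s^{-1}(1-s^{-1})\overline\Pi(z)\,dz$. The Cauchy--Schwarz inequality and \eqref{reg} give, for large $r$,
\[
\int_0^\infty s^{-2}(1-s^{-1})\,\overline\Pi(z)\,dz\ge\frac{(rK'(r))^2}{K(r)}\ge\kappa_1K(r),
\]
where $\kappa_1>0$ does not depend on $B$. Thus $K_{u_+}-K_u$ and $K_u-K_{u_-}$ are at least $\kappa_1B\psi K$.

Let $\Theta_\pm$ be the function $\Theta$ built from $\beta_\pm$. Choose $B$ large compared with the constant in \eqref{freeze}. Since $v\ge0$, we obtain for large $R$
\[
\Theta_-\ge\Delta_\beta+R^{-\delta}K(R),\qquad\Theta_+\le\Delta_\beta-R^{-\delta}K(R).
\]
By \eqref{balance}, $(\Theta_-/K)_*\ge\frac12r^{-\delta}$ and $(\Theta_+/K)^*\le-\frac12r^{-\delta}$ for large $r$. By Lemma \ref{lm:poly}, we may use $\eps(r)=\frac12r^{-\delta}$ in Proposition \ref{prop:key}. Apply part (a) to $\beta_-$ if \eqref{test} holds, and part (b) to $\beta_+$ if it fails.
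\end{proof}

\section{Scalar Systems}\label{sec:sca}
For scalar equations the criteria reduce to conditions on the coefficients. Let $n=d=1$, and let $(Q,c)$ satisfy Assumption \ref{asp:crit}.

First suppose that $b(x,i)=b_ix+O(|x|^{1+\delta})$ and $\sigma(x,i)=\sigma_ix+O(|x|^{1+\delta})$ uniformly in $i$, with $\delta>0$, $(\sigma_i)$ bounded and $c_i=b_i-\sigma_i^2/2$. Suppose also that $|q_{ij}(x)-q_{ij}|\le p_{ij}|x|^\delta$, with $p_{ij}$ as in \eqref{dom}. For $R=-\ln|x|$ we have $\rho=O(e^{-\delta R})$, so $\Lambda_+\le-1$ for the gauge $K$. Such a critical linearizable system is therefore always strongly unstable.

When the linearization vanishes, both outcomes occur. Let $k,m>0$, and suppose that near $0$
\begin{equation}\label{scalar}
b(x,i)=x|x|^k(c_i+b_i|x|^m),\qquad\sigma(x,i)=\sigma_ix|x|^k,\qquad q_{ij}(x)=q_{ij}+\hat q_{ij}|x|^m .
\end{equation}

\begin{asp}\label{asp:scalar}
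The sequences $(b_i)$ and $(\sigma_i)$ are bounded, $|\hat q_{ij}|\le Cq_{ij}$ for $i\ne j$, and $\sup_i\sum_{j\ne i}|\hat q_{ij}|\omega_{ij}<\infty$. For some $\delta\in(0,1]$, $\int|y|^{2+\delta}\,\Pi(dy)<\infty$.
\end{asp}
Put $H_i=\sum_{j\ne i}\hat q_{ij}(\gamma_j-\gamma_i)-b_i$, and
\[
J=2\nu(H)\,\1_{\{m\le k\}}+\Big(\sum_i\nu_i\sigma_i^2-k\Sigma^2\Big)\1_{\{m\ge k\}} .
\]

\begin{prop}\label{prop:scalar}
Let Assumption \ref{asp:scalar} hold, and suppose that $m\ge k$ or $\nu(H)\ne0$. The trivial solution of \eqref{scalar} is asymptotically stable in probability if $J>0$, and strongly unstable if $J\le0$. If $J>0$, then almost surely on $\{X(t)\to0\}$,
\[
|X(t)|=t^{-1/(k+\min(m,k))+o(1)} .
\]
\end{prop}
\begin{proof}
Take $V=|x|$, $g(y)=y^{k+1}$ and $R=|x|^{-k}/k$. Then $v=\sigma_i^2$ and $a=-c_i-b_i|x|^m+\frac{k+1}2\sigma_i^2|x|^k$. By \eqref{K}, $K(r)=\Sigma^2/(2r)+O(r^{-1-\delta})$ and $-r^2K'(r)\to\Sigma^2/2$. Hence, uniformly in $i$,
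\[
\Delta(x,i)=H_i|x|^m+\tfrac12(\sigma_i^2-k\Sigma^2)|x|^k+O(|x|^{k+k\delta}).
\]
Use the gauge $r^{-m/k}$ if $m<k$, and the gauge $K$ if $m\ge k$. Then $\Lambda_-=\Lambda_+$ is a positive multiple of $J$, and Theorem \ref{thm:main} settles the case $J\ne0$. If $J=0$, then $m\ge k$, and \eqref{reg} and \eqref{balance} hold with $\beta\equiv1$. The integral in \eqref{test} diverges.
\end{proof}

\section{Examples}\label{sec:exa}
The coefficients below are specified near $0$, and are extended so that Assumption \ref{asp:basic} holds. In each example $R=1/(2x^2)$.

\begin{exam}\label{ex1}
Let $\alpha$ be a single-server queue with $q_{i,i+1}(x)=1+\theta x^2$ and $q_{i+1,i}=2$. Let
\[
dX=c_\alpha X^3\,dt+\sigma X^3\,dW,\qquad c_1=1,\quad c_i=-1\quad(i\ge2).
\]
Then $\nu_i=2^{-i}$, $\nu(c)=0$, $\gamma_i=i-1$ and $\omega_{i,i+1}=2$. Under $\PP_2$, the variable $\xi=T$ is a busy period, with exponential tail and second moment $4$. So $\Sigma^2=2$. By Proposition \ref{prop:scalar}, the origin is asymptotically stable in probability if and only if
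\[
2\theta+\sigma^2>4,
\]
and the convergence then has rate $t^{-1/4+o(1)}$. The average of $c$ under the invariant law of $Q(x)$ is $-\theta x^2$. For $\sigma=0$ and $0<\theta\le2$, this average is negative at every small $x\ne0$, and yet the origin is strongly unstable.

Now let $\sigma=0$ and replace $\theta$ by $2\beta(R(x))$, where $\beta(r)=1+\vartheta/\ln r$ for large $r$. Then $\rho=\beta(R)/R$ and $K(r,\beta(r))=\beta(r)/r+O(r^{-2})$. By Theorem \ref{thm:test}, stability holds if and only if $\vartheta>1$.
\end{exam}

\begin{exam}\label{ex2}
For $j\ge2$ and $\theta\ge0$, let $q_{1j}(x)=(1+\theta|x|)j^{-5/2}$ and $q_{j1}=1/j$, with no other transitions. Let
\[
dX=c_\alpha X^3\,dt,\qquad c_1=\sum_{j\ge2}j^{-3/2},\quad c_j=-1\quad(j\ge2).
\]
Then $\nu_j=\nu_1j^{-3/2}$ and $\nu(c)=0$. Under $\PP_j$, $j\ge2$, the variable $\xi$ is exponential with mean $\gamma_j=j$. Comparing a sum with an integral, we find
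\[
\overline\Pi(z)=\nu_1\sum_{j\ge2}j^{-5/2}e^{-z/j}=\tfrac12\sqrt\pi\,\nu_1z^{-3/2}+O(z^{-5/2}),
\qquad K(r)=\tfrac12\pi^{3/2}\nu_1r^{-1/2}+O(r^{-1}).
\]
In particular $\Sigma^2=\infty$. Here $v=0$ and $\rho(x,i)=\theta c_1(2R)^{-1/2}\1_{\{i=1\}}$. Conditions \eqref{dom}, \eqref{upper} and \eqref{reg} hold with $\mu=K$. By Theorem \ref{thm:main}, and by Theorem \ref{thm:test} with $\beta\equiv1$ in the case of equality, the origin is asymptotically stable in probability if and only if
\[
\theta c_1>\pi^{3/2}/\sqrt2 .
\]
The convergence then has rate $t^{-1/3+o(1)}$.
\end{exam}

\begin{exam}\label{ex3}
We show that \eqref{dom} cannot be weakened to
\begin{equation}\label{weak}
\sup_i\sum_{j\ne i}|q_{ij}(x)-q_{ij}|\,\omega_{ij}\le C\mu(R(x)).
\end{equation}
Take Example \ref{ex2} with $\theta=0$. For $\beta\equiv\frac12$ and the gauge $K$, we have $\Theta\le-K/2$, and $w$ is comparable to $1/r$. The function $\Psi$ in \eqref{Psi} then satisfies
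\[
\LL\Psi\le-\frac1{Cr},\qquad2\sqrt r-C\le\Psi(r,j)\le C\big(\sqrt{r+j}+j/r\big).
\]
Now add $R^{-1/4}j^{-1}(1-|j-1-e^R|)^+$ to $q_{1j}(x)$ for each $j\ge2$. The rates remain continuous, \eqref{weak} holds for the gauge $\mu=r^{-1/4}$, and $\rho(x,1)=R^{-1/4}$. Hence $\Lambda_-=\nu_1>0$. However, $\LL\Psi(x,1)$ increases by at most $Cr^{-1/4}(e^{-r/2}+r^{-1})=o(1/r)$. Step 2 of the proof of Proposition \ref{prop:key} still applies, and the origin is strongly unstable.
\end{exam}

\section{Further Remarks}\label{sec:rem}
Theorems \ref{thm:main} and \ref{thm:test} and their proofs remain valid for finitely many regimes. The last condition of Assumption \ref{asp:crit} and the summability in \eqref{dom} are then automatic.

Our results do not classify every critical system. First, like those of \cite{NY}, they rest on a single Lyapunov function with $M_g<\infty$. If the behavior of $\Delta(x,i)$ depends on the direction of $x$, it may happen that $\Lambda_-<0<\Lambda_+$, and the angular motion must then be analyzed. Second, $Q(x)-Q(0)$ may be much larger than $K(R(x))$ while its first-order effect cancels. This is the case $m<k$, $\nu(H)=0$ that is excluded from Proposition \ref{prop:scalar}; it calls for correctors of higher order. Third, the integral test requires \eqref{reg}. For slowly varying $K$ we have the threshold, but no classification on it.

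\appendix
\section{Appendix}
We use the standard cycle formula: for every bounded vector $\phi$,
\begin{equation}\label{cycle}
\nu(\phi)=\nu_1\Big(\phi_1+\sum_{j\ne1}q_{1j}\,\E_j\int_0^T\phi_{\hat\alpha(t)}\,dt\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:chain}]
(a) Let $T_F$ be the time that $\hat\alpha$ spends in $F$ before $T$. By the strong Markov property, $m_F:=\sup_i\E_iT_F\le\sup_{i\in F}\E_iT<\infty$. Iterating the Markov property gives $\E_iT_F^k\le k!\,m_F^k$. So $T_F$ has an exponential moment, uniformly in $i$. Moreover,
\begin{equation}\label{xiT}
\xi\ge2\kappa(T-T_F)-\|c\|_\infty T_F .
\end{equation}
This proves the bound on $\xi^-$. The claims about $\bar\gamma$ follow from $|\xi|=\xi+2\xi^-$ and $|\xi|\le\|c\|_\infty T$. For $i\ne1$, conditioning on the first jump gives $(Q\gamma)_i=c_i$. For $i=1$, the same identity is \eqref{cycle} with $\phi=c$.

(b) Since $\nu(c)=0$ and $c\ne0$, we have $c_j\ne0$ for some $j\ne1$. An excursion visits $j$ with positive probability. Given the sequence of visited states, $\xi$ is then a nontrivial linear combination of independent exponential variables. Hence $\overline\Pi\not\equiv0$. The remaining claims are read off from \eqref{K}, which gives $0\le-rK'\le K$ and $0\le r^2K''\le2K$.

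(c) By \eqref{xiT}, $T\le C(|\xi|+T_F)$. Therefore
\[
T\min(1,T/r)\le C|\xi|\min(1,|\xi|/r)+CT_F^2/r .
\]
It remains to use $y\min(1,y/r)\le4\int_0^yz(r+z)^{-1}dz$ and $1/r\le CK(r)$.

(d) The vector $\tilde e=e-\nu(e)+Ac$ is bounded, has $\nu$-mean zero, and is nonpositive off $F$. Put
\[
\zeta^0_i=\E_i\int_0^Te^{-\lambda t}\,\tilde e_{\hat\alpha(t)}\,dt .
\]
Then $|\zeta^0_i|\le C/\lambda$ and $\zeta^0_i\le C\E_iT_F\le C$. For $i\ne1$, conditioning on the first jump gives
\[
\tilde e_i+(Q\zeta^0)_i=\lambda\zeta^0_i\le C\lambda\le CK(1/\lambda).
\]
For $i=1$, \eqref{cycle} and (c) give
\[
\tilde e_1+(Q\zeta^0)_1=-\sum_{j\ne1}q_{1j}\,\E_j\int_0^T(1-e^{-\lambda t})\,\tilde e_{\hat\alpha(t)}\,dt\le CK(1/\lambda).
\]
Since $Q\gamma=c$, the vector $\zeta=\zeta^0+\|\zeta^0\|_\infty$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:U}]
The derivatives $f'$ and $f''$ are bounded and continuous, and $\E_i|\xi|<\infty$. So $U$ is $C^2$ in $r$, and we may differentiate under the expectation. Write
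\begin{equation}\label{split}
\A U=(\tilde a+c_i)\,\partial_rU+\tfrac12v\,\partial_r^2U+(Q(x)-Q)U+\big(QU-c_i\,\partial_rU\big).
\end{equation}
Let $\phi(y)=f(r+y)-f(r)-yf'(r)$, so that $U(r,i)=f(r)+f'(r)\gamma_i+\E_i\phi(\xi)$. For $t\ge1$ we have $|u'(t)|\le2u(t)/t$ and $|u''(t)|\le Cu(t)/t^2$. Hence, for $y\ge-r/2$,
\begin{equation}\label{phi}
|\phi'(y)|+r\,|f''(r+y)-f''(r)|\le Cu(r)\min(1,|y|/r).
\end{equation}
By Lemma \ref{lm:chain}(a) and $u(r)\ge r^{-2}$, replacing $\xi$ by $\max(\xi,-r/2)$ changes the expectations below by $O(u(r)r^{-2})$, uniformly in $i$. This replacement does not increase Wasserstein distances. We also have $\min(1,|y|/r)\le r^{-1}+|y|\min(1,|y|/r)$. Therefore \eqref{phi} gives $U(r,i)=f(r)+O(u(r)\bar\gamma_i)$ and
\begin{align*}
\partial_rU(r,i)&=f'(r)\big[1+O(\min(1,\eta_i))\big],\\
\partial_r^2U(r,i)&=f'(r)\,r^{-1}\big[-\beta(r)+O(\min(1,\eta_i))\big],\\
U(r,j)-U(r,i)&=f'(r)\big[\gamma_j-\gamma_i+O(\min(\omega_{ij},\eta_i+\eta_j))\big].
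\end{align*}
In the last line, the bound $\omega_{ij}$ comes from the Lipschitz constant of $\phi$, and the bound $\eta_i+\eta_j$ from its size. Since $|\tilde a+c_i|+1/r\le C\mu$, it follows from \eqref{dom} that the first three terms of \eqref{split} add up to $f'(r)[\Theta+K_u+O(\mu\CE_i)]$.

Consider the last term of \eqref{split}. For $i\ne1$, put $P(r)=\sum_{j\ne i}q_{ij}U(r,j)$. Conditioning on the first jump gives $U(r,i)=\int_0^\infty e^{-q_it}P(r-c_it)\,dt$. Integration by parts yields $c_i\,\partial_rU=P-q_iU$, so the last term vanishes.

For $i=1$ we have $U(r,1)=f(r)$ and $c_1=\sum_{j\neq1}q_{1j}\gamma_j$. The last term is therefore $\nu_1^{-1}\int\phi\,d\Pi$. For $y\ge0$,
\[
\phi(y)=-f'(r)\int_0^y\Big(1-\frac{u(r+z)}{u(r)}\Big)dz .
\]
For $-r/2\le y<0$, Taylor's formula gives $\phi(y)-\phi(|y|)=O(u(r)|y|^3r^{-2})$. The range $y<-r/2$ contributes an exponentially small amount. By Lemma \ref{lm:chain}(a),
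\[
\int\phi\,d\Pi=-f'(r)\big[K_u(r)+O(r^{-2})\big].
\]
As $r^{-2}\le C\mu\CE_1$, the formula for $\A U$ follows.

Finally, $\beta\le2$ gives $1-u(r+z)/u(r)\le2z/(r+z)$. Since $|(\beta(t)/t)'|\le Ct^{-2}$,
\[
\Big|\partial_r\frac{u(r+z)}{u(r)}\Big|\le\Big|\frac{\beta(r)}r-\frac{\beta(r+z)}{r+z}\Big|\le\frac{Cz}{r(r+z)} .
\]
These two bounds give $K_u+r|K_u'|\le CK$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:Y}]
Let $\chi\ge0$ be smooth and supported in $(-1,1)$, with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. Put $r_k=k^2/16$ and $\chi_k(r)=\chi(4\sqrt r-k)$. On the support of $\chi_k$ we have $|r-r_k|\le\sqrt{r_k}$ and $|\chi_k'|+|\chi_k''|\le Cr^{-1/2}$. There, $\lambda(r_k)$ is comparable to $\lambda(r)$, and $\eps(r_k)/\eps(r)\to1$.

For large $k$, apply Lemma \ref{lm:chain}(d) with $\lambda=\lambda(r_k)$ to the vector
\[
e^k_i=\sup\{e(x,i):|R(x)-r_k|\le\sqrt{r_k}\},
\]
using one bound $N$ for all $k$. Call the resulting vector $\zeta^k$, and set $\zeta(r,i)=\sum_k\chi_k(r)\zeta^k_i$. Then $0\le\zeta\le C/\lambda$. At $r=R(x)$,
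\begin{equation}\label{avg}
e+Q(A\gamma+\zeta)\le\sum_k\chi_k(r)\big[e^*(r_k)+CK(1/\lambda(r_k))\big]\le-(1-o(1))\,\eps(r).
\end{equation}
Now decompose
\[
\A Y=wQ(A\gamma+\zeta)+w(Q(x)-Q)(A\gamma+\zeta)+A\bar\gamma_i\big(\tilde aw'+\tfrac12vw''\big)+\big(\tilde a\,\partial_r+\tfrac12v\,\partial_r^2\big)(w\zeta).
\]
The function $w=u\mu$ satisfies $\frac12w\le-rw'\le Cw$ and $r^2|w''|\le Cw$. We bound the last three terms in turn.
\begin{itemize}
\item By \eqref{dom}, the second term is at most $Cw\mu/\lambda\le Cw\lambda$.
\item For $i\notin F$ and large $r$, we have $\tilde a\ge\kappa$, so the third term is negative. For $i\in F$, $\bar\gamma_i$ is bounded, so it is at most $Cw/r\le Cw\lambda$.
\item The first two derivatives of $w\zeta$ are bounded by $Cwr^{-1/2}/\lambda\le Cw\lambda$. So is the fourth term.
\end{itemize}
Since $\lambda\le CK(1/\lambda)=o(\eps)$, the lemma follows from \eqref{avg}.
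\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:poly}]
By \eqref{reg}, $K(r)\le Cr^{-2\delta}$ for some $\delta\in(0,\frac12]$. Hence $\lambda(r)$ and $K(1/\lambda(r))$ decay at least like negative powers of $r$.

Put $M_i=1+\E_iT^{1+\delta}$. Lemma \ref{lm:chain}(c) gives $\sum_{j\ne1}q_{1j}\PP_j\{T>r\}\le Cr^{-1-2\delta}$. Thus $\sum_{j\ne1}q_{1j}M_j<\infty$, and all $M_i$ are finite by irreducibility. For $i\ne1$, conditioning on the first jump gives $\sum_{j\ne i}q_{ij}M_j\le q_iM_i$. Since $\eta_i(r)\le Cr^{-\delta}M_i$ and $p_{ij}\le Cq_{ij}$, we get $\CE_i(r)\le C\min(1,r^{-\delta}M_i)$. Consequently,
\[
\CE(r)\le Cr^{-\delta/2}+C\nu\{i:M_i>r^{\delta/2}\}.
\]
The process $M_{\hat\alpha(t\wedge T)}$ is a nonnegative supermartingale, so $\PP_j\{\sup_{t<T}M_{\hat\alpha(t)}>y\}\le M_j/y$. For $y\ge1$, \eqref{cycle} and H\"older's inequality give
\[
\nu\{i:M_i>y\}\le\nu_1\sum_{j\ne1}q_{1j}\,\E_j\Big[T;\ \sup_{t<T}M_{\hat\alpha(t)}>y\Big]\le Cy^{-\delta/(1+\delta)} .
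\]
Hence $\CE(r)$ also decays at least like a negative power of $r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.

\bibitem{DKW} D. Denisov, D. Korshunov, and V. Wachtel, At the edge of criticality: Markov chains with asymptotically zero drift, arXiv:1612.01592.

\bibitem{Fan} K. Fan, Minimax theorems, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf39} (1953), 42--47.

\bibitem{FS} J. F\"oldes and D. Stacy, Stochastic extinction, an average Lyapunov function approach, preprint, 2024.

\bibitem{GMPW} N. Georgiou, M.V. Menshikov, D. Petritis, and A.R. Wade, Markov chains with heavy-tailed increments and asymptotically zero drift, {\it Electron. J. Probab.} {\bf24} (2019); arXiv:1806.07166.

\bibitem{GW} N. Georgiou and A.R. Wade, Non-homogeneous random walks on a semi-infinite strip, {\it Stochastic Process. Appl.} {\bf124} (2014); arXiv:1402.2558.

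\bibitem{HMMW} O. Hryniv, I.M. MacPhee, M.V. Menshikov, and A.R. Wade, Non-homogeneous random walks with non-integrable increments and heavy-tailed random walks on strips, {\it Electron. J. Probab.} {\bf17} (2012); arXiv:1109.6453.

\bibitem{KZY} R.Z. Khasminskii, C. Zhu, and G. Yin, Stability of regime-switching diffusions, {\it Stochastic Process. Appl.} {\bf117} (2007), 1037--1051.

\bibitem{Ku} H.J. Kushner, {\it Approximation and Weak Convergence Methods for Random Processes}, MIT Press, Cambridge, MA, 1984.

\bibitem{La} J. Lamperti, Criteria for the recurrence or transience of stochastic process I, {\it J. Math. Anal. Appl.} {\bf1} (1960), 314--330.

\bibitem{LW} C.H. Lo and A.R. Wade, Non-homogeneous random walks on a half strip with generalized Lamperti drifts, {\it Markov Process. Related Fields} {\bf23} (2017); arXiv:1512.04242.

\bibitem{NS} D.H. Nguyen and E. Strickler, A method to deal with the critical case in stochastic population dynamics, {\it SIAM J. Appl. Math.} {\bf80} (2020); arXiv:2001.00895.

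\bibitem{DY} D.H. Nguyen and G. Yin, Modeling and analysis of switching diffusion systems: past-dependent switching with a countable state space, {\it SIAM J. Control Optim.} {\bf54} (2016), 2450--2477.

\bibitem{NY} D.H. Nguyen and G. Yin, Stability of regime-switching diffusion systems with discrete states belonging to a countable set, {\it SIAM J. Control Optim.} {\bf56} (2018); arXiv:1710.02887. Statement numbers refer to the arXiv version.

\bibitem{NN} N.N. Nguyen and D.H. Nguyen, Stochastic extinction with relaxed boundedness conditions, arXiv:2604.20435.

\bibitem{SWW} J. Shao, L. Wang, and Q. Wu, Ergodicity and stability of hybrid systems with piecewise constant type state-dependent switching, arXiv:2212.04020.

\bibitem{SX} J. Shao and F. Xi, Stability and recurrence of regime-switching diffusion processes, {\it SIAM J. Control Optim.} {\bf52} (2014), 3496--3516.

\bibitem{YZ} G. Yin and C. Zhu, {\it Hybrid Switching Diffusions: Properties and Applications}, Springer, New York, 2010.
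\end{thebibliography}
\end{document}
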